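\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Mt}{M^{\scriptscriptstyle(t)}}
\newcommand{\nt}{n^{\scriptscriptstyle(t)}}
\newcommand{\runin}[1]{\par\smallskip\noindent\textbf{#1}}

\begin{document}

\title[Fooling-sets and rank in nonzero characteristic: a short proof]%
{Fooling-sets and rank in nonzero characteristic:\\ a short proof}
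\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  A \textit{fooling-set matrix} is a square matrix~$M$ with no zero on its diagonal in which, of any two
  off-diagonal entries $M_{k,\ell}$ and $M_{\ell,k}$, at least one vanishes.  Its size is at most
  $(\rk M)^2$, and Friesen and Theis (2013) proved that this is asymptotically tight over every~$\FF_p$.

  \noindent
  We give a short proof of their theorem.  It rests on the fact that two planes through the origin of a
  three-dimensional space have a line in common.
\end{abstract}
\maketitle

\section{Introduction}

Let $\kk$ be a field.  By a \textit{fooling-set matrix of size~$n$} we mean a matrix
$M\in\kk^{n\times n}$ which satisfies
\begin{subequations}\label{eq:def-fool}
  \begin{align}
    M_{k,k} &\ne 0 &&\text{for every $k$,} \label{eq:def-fool:diag}\\
    M_{k,\ell}\,M_{\ell,k} &= 0 &&\text{whenever $k\ne\ell$.} \label{eq:def-fool:off-diag}
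  \end{align}
\end{subequations}
Submatrices of this kind certify lower bounds in Communication Complexity~\cite{DHS96,KdW12} and in
Combinatorial Optimization~\cite{Yannakakis91}.  The rank limits what such a certificate can achieve:
Dietzfelbinger, Hromkovi\v{c}, and Schnitger \cite[Thm.~1.4]{DHS96} showed that
\begin{equation}\label{eq:rk-of-fool}
  n \le (\rk_\kk M)^2 .
\end{equation}
Indeed, the matrix $(M_{k,\ell}M_{\ell,k})_{k,\ell}$ is diagonal of rank~$n$, and it is a submatrix of
$M\otimes M^\top$, whose rank is $(\rk_\kk M)^2$.

The same authors asked whether the exponent~$2$ is needed.  Friesen and Theis~\cite{FT13} answered that in
nonzero characteristic neither the exponent nor the leading constant can be lowered.  The complete proof
appears in their joint paper with Hamed and Lee~\cite{FHLT15}, and it is the only one we know of.  That
paper also has rational examples of rank~$r$ and size $\binom{r+1}{2}$.  For 0/1-matrices and real rank,
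the exponent was settled by Shigeta and Amano~\cite{SA15}; see the survey \cite[Sect.~5.2]{Parnas26}.

In this note, we prove the theorem of Friesen and Theis, with the same sizes and ranks, by multiplying out
one product of two power sums.  Apart from~\eqref{eq:rk-of-fool}, we need only linear algebra and the
first properties of finite fields.

\runin{Organization of this note.}
Section~\ref{sec:connect} compares the two proofs and names the sources of our ingredients.  The whole
proof is in Section~\ref{sec:construction}, which can be read on its own.  In the last section we add that
the matrices are exactly optimal, and we ask two questions.

\section{Some Remarks on Earlier Work}\label{sec:connect}

\runin{In the proof of \cite{FT13,FHLT15},}
the entries of the matrix are terms of a linear recurring sequence, and~\eqref{eq:def-fool:off-diag} is
verified by locating zeros of that sequence.  An induction produces blocks of zeros.  The hardest step
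finds a period, by recognizing binomial coefficients among the terms and reducing them modulo~$p$.  A case
distinction then matches the blocks with their mirror images.  We keep from these papers the idea of taking
$M_{k,\ell}=f(k-\ell)$, but we need none of the three steps, because we compute $f(k)f(-k)$ without
deciding which factor is zero.

\runin{In Design Theory,}
the plane~$H$ used below is well known: modulo scalars, its nonzero vectors form Singer's difference
set~$D$~\cite{Singer38}.  Our key lemma is the characteristic-$p$ form of the classical identity
$\chi(D)\overline{\chi(D)}=q$ for nontrivial characters~$\chi$ (see~\cite{Turyn65}), and we prove it by
the usual intersection argument.  Such character sums have long been reduced modulo~$p$ in order to compute
the $p$-rank of the incidence matrix of~$D$ \cite{MM68,EHKX99}, and over~$\CC$ they give equiangular tight
frames~\cite{XZG05}.  Our contribution is to observe that, modulo~$p$, the identity \emph{is} the
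fooling-set property of a matrix of rank~$|D|$.

\section{Fooling-Set Matrices from a Plane in a Cubic Extension}\label{sec:construction}

Here is the result to be proved.

\begin{theorem}[Friesen and Theis~\cite{FT13}]\label{thm:main}
  Let $p$ be a prime.  For each $t\ge1$ there is a fooling-set matrix $\Mt$ over $\FF_p$ of size
  $\nt=p^{2t}+p^t+1$ and rank $p^t+1$.  In particular, as $t\to\infty$, we have $\nt\to\infty$ and
  \begin{equation*}
    \frac{\nt}{(\rk_{\FF_p}\Mt)^2}\;\longrightarrow\;1 .
  \end{equation*}
\end{theorem}

\runin{The construction.}
Put $q:=p^t$ and $n:=q^2+q+1$.  Regard $K:=\FF_{q^3}$ as a three-dimensional vector space over~$\FF_q$,
and let
\begin{equation*}
  H:=\{x\in K \mid x+x^q+x^{q^2}=0\}.
\end{equation*}
This is a plane, being the kernel of the trace $K\to\FF_q$, a linear form which is nonzero because a
polynomial of degree~$q^2$ cannot have $q^3$ roots.  A star will denote the removal of~$0$ from a set.
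Define
\begin{equation}\label{eq:def-M}
  f(k):=\sum_{x\in H^*}x^{(q-1)k}\quad(k\in\ZZ),
  \qquad
  M_{k,\ell}:=f(k-\ell)\quad(0\le k,\ell<n).
\end{equation}

We first bound the rank.

\begin{lemma}\label{lem:rk-M}
  The entries of $M$ lie in $\FF_p$, and $\rk_{\FF_p}M\le q+1$.
\end{lemma}
\begin{proof}
  The automorphism $x\mapsto x^p$ of~$K$ permutes~$H^*$.  Hence $f(k)^p=f(k)$, that is, $f(k)\in\FF_p$.

  By~\eqref{eq:def-M}, $M$ is the sum over $x\in H^*$ of the rank-one matrices
  $\bigl(x^{(q-1)k}\cdot x^{-(q-1)\ell}\bigr)_{k,\ell}$.  These are equal for all~$x$ on the same line
  through the origin, as $c^{q-1}=1$ for $c\in\FF_q^*$.  The plane~$H$ contains $q+1$ such lines, so
  $\rk_K M\le q+1$.  Finally, the rank of a matrix is unchanged by extending the field.
\end{proof}

The off-diagonal entries are dealt with by the following lemma.

\begin{lemma}\label{lem:key-lemma}
  If $n\nmid k$, then $f(k)f(-k)=0$.
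\end{lemma}

The theorem follows at once.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Take $\Mt:=M$.  Its diagonal entries are $f(0)=q^2-1$, which is $-1$ in~$\FF_p$, and
  Lemma~\ref{lem:key-lemma} gives~\eqref{eq:def-fool:off-diag}.  So $M$ is a fooling-set matrix.  By
  \eqref{eq:rk-of-fool} and Lemma~\ref{lem:rk-M},
  \begin{equation*}
    q^2<n\le(\rk_{\FF_p}M)^2\le(q+1)^2 .
  \end{equation*}
  Thus the rank is $q+1$, and $n/(q+1)^2\to1$.
\end{proof}

It remains to multiply out the product.

\begin{proof}[Proof of Lemma~\ref{lem:key-lemma}]
  Let $m:=(q-1)k$.  For $z\in K^*$, the pairs $x,y\in H^*$ with $x/y=z$ correspond to the nonzero vectors
  $x\in H\cap zH$.  Two planes in a three-dimensional space share a line, so $|H\cap zH|$ is $q$ or~$q^2$,
  and either number is~$0$ in~$K$.  Therefore
  \begin{equation*}
    f(k)f(-k)
    =\sum_{x,y\in H^*}(x/y)^m
    =\sum_{z\in K^*}\bigl(|H\cap zH|-1\bigr)\,z^m
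    =-\sum_{z\in K^*}z^m .
  \end{equation*}
  The cyclic group $K^*$ has order $(q-1)n$, which does not divide~$m$, so $w^m\ne1$ for a generator~$w$.
  Substituting $wz$ for~$z$ shows that the last sum is unchanged when multiplied by~$w^m$.  Hence it is
  zero.
\end{proof}

\section{Conclusion}\label{sec:conclusio}

The proof is complete, and nothing in it depends on the two observations which follow.

First, although~\eqref{eq:def-M} looks different from the definition in~\cite{FT13}, it gives the same
matrices up to sign.  As $x$ runs through~$H^*$, the power $x^{q-1}$ takes $q+1$ values, each $q-1$ times.
Dividing $x+x^q+x^{q^2}=0$ by~$x$ shows that these values are the roots of $X^{q+1}+X+1$, a description of
Singer's set given by M\'esz\'aros, R\'onyai, and Szab\'o~\cite{MRS19}.  So $g:=-f$ is the sequence of
power sums of these roots.  It satisfies $g(k+q+1)=-g(k)-g(k+1)$ and $g(0)=1$, and Newton's identities give
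$g(1)=\dots=g(q)=0$.  This is the sequence of Friesen and Theis.  That it has period~$n$, the hard step in
their proof, now just says that $x^{q^3-1}=1$ on~$K^*$.

Second, these matrices, of rank $r=q+1$ and size $r^2-r+1$, are as large as their rank permits.  We have not
found the bounds below in the literature.  The device of adding vectors to an independent family is familiar
from Blokhuis's work on two-distance sets~\cite{Blokhuis84}.

\begin{proposition}\label{prop:sharp}
  A fooling-set matrix of size~$n$ and rank $r\ge1$ over any field has $n\le r^2-r+1$.  Over~$\RR$, it has
  $n\le\binom{r+1}{2}$.
\end{proposition}
\begin{proof}
  Write $M_{k,\ell}=v_ku_\ell$, where $1\le k,\ell\le n$, with row vectors~$v_k$ and column
  vectors~$u_\ell$ of length~$r$.  For scalars $c_1,\dots,c_n$, consider the $r\times r$ matrix
  $X:=\sum_\ell c_\ell\,u_\ell v_\ell$.  By~\eqref{eq:def-fool:off-diag},
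  \begin{equation}\label{eq:coeff}
    v_kXu_k=c_kM_{k,k}^2\quad\text{for all $k$.}
  \end{equation}
  Hence $X$ determines the~$c_k$, and the matrices~$X$ form a space of dimension~$n$.

  The matrices $u_1w$, where $w$ is a row vector with $wu_1=0$, form a space of dimension $r-1$.  Suppose
  that $X=u_1w$.  Then~\eqref{eq:coeff} reads $c_kM_{k,k}^2=M_{k,1}\,wu_k$.  Multiplying by $M_{1,k}$ gives
  $c_kM_{1,k}=0$ for all~$k$: use $wu_1=0$ if $k=1$, and~\eqref{eq:def-fool:off-diag} otherwise.
  Consequently $M_{1,1}w=v_1X=\sum_k c_kM_{1,k}v_k=0$, so $w=0$.  The two spaces thus meet only in~$0$, and
  $n+(r-1)\le r^2$.

  Over~$\RR$, \eqref{eq:coeff} gives $\tr(X^2)=\sum_k c_k^2M_{k,k}^2$, which is positive unless $X=0$.
  Every skew-symmetric matrix~$S$ has $\tr(S^2)\le0$.  So no nonzero~$X$ is skew-symmetric, and
  $n+\binom r2\le r^2$.
\end{proof}

Thus the rational examples of~\cite{FHLT15} are optimal over $\QQ$ and~$\RR$, too.  That paper asks for the
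best constant in~\eqref{eq:rk-of-fool} in characteristic zero, and we do not know the answer over~$\CC$.

\begin{question}
  Does some complex fooling-set matrix of rank~$r$ have size greater than $\binom{r+1}{2}$?
\end{question}

In nonzero characteristic, the largest size is now known whenever $r-1$ is a power of the characteristic.

\begin{question}
  Can a fooling-set matrix of rank $r\ge3$ in characteristic~$p$ have size $r^2-r+1$ if $r-1$ is not a
  power of~$p$?
\end{question}

\end{document}
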